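\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PE}{\overline{\Pi}_E}
\newcommand{\PG}{\overline{\Pi}_G}
\newcommand{\re}{\operatorname{Re}}

\title{Optimal Flux Inequalities in 2D and QG Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flux inequality of Gkioulekas and Tung is extended, with the best possible constant, to quasi-geostrophic (QG) models with any number of layers and general linear dissipation. Optimality follows from a converse: outside the forcing range, every spectrum is approximately the long-time spectrum of all solutions driven by some time-periodic, band-limited force. For one-layer models with viscosity and Ekman damping, the shape of the whole dissipation spectrum can be prescribed, which determines the largest fraction of energy that can go downscale. For the two-layer model we obtain a necessary and sufficient condition for the Danilov inequality. With bottom drag alone and small viscosity, nearly all the energy can go to arbitrarily small scales. Any radiative damping prevents this, uniformly in the viscosity.
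\end{abstract}

\section{Introduction}

Since Fj{\o}rtoft (1953), Kraichnan (1967) and Charney (1971), the upscale transfer of energy in two-dimensional (2D) and quasi-geostrophic (QG) turbulence has been explained by the joint conservation of energy and enstrophy. It is much less clear how much of this picture the equations actually enforce. Merilees \& Warn (1975) pointed out that individual triads can favour either direction. Rigorous flux laws, such as those of Eyink (1996) and Bedrossian \emph{et al.} (2020), start from hypotheses on the behaviour of the solutions at vanishing dissipation.

Gkioulekas \& Tung (2007\emph{b}), hereafter GT, assumed only that the forcing is confined to a range of wavenumbers $[k_1,k_2]$. For one-layer models, whose enstrophy spectrum is $L(k)$ times the energy spectrum, they showed that the mean fluxes of energy and enstrophy obey the Danilov inequality
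\begin{equation}
L(k)\PE(k)-\PG(k)\le 0,\qquad k\notin[k_1,k_2]. \label{eq:GT}
\end{equation}
They deduced that a weighted integral of the energy flux is negative. Related bounds, and constraints on the dissipation spectrum, are due to Eyink (1996), Constantin, Foias \& Manley (1994), Foias \emph{et al.} (2002) and Tran \& Shepherd (2002). These constraints come from the two quadratic invariants. The nonlinearity has infinitely many other invariants, and it alone carries the excitation away from the forced modes. One might therefore expect stronger inequalities to hold. Farazmand, Kevlahan \& Protas (2011) produced prescribed spectra by numerical optimization, but with forcing spread over a broad range of wavenumbers.

GT left the two-layer model open. That case matters because the double downscale cascade of Tung \& Orlando (2003) requires $k^2\PE>\PG$ in part of the inertial range. Gkioulekas \& Tung (2007\emph{a}) and Gkioulekas (2014) proved $k^2\PE\le\PG$ when the dissipation is the same in all layers, or sufficiently close to being so in two layers. Their method is to check the sign of a quadratic form at each wavenumber. When the form is indefinite, this decides nothing, because one does not know which vertical structures the flow can sustain. Gkioulekas (2014, 2018) therefore turned to phenomenological hypotheses, and Iwayama \emph{et al.} (2019) to simulations. To our knowledge, no solution has been proved to violate the inequality.

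In the present paper we determine exactly what band-limited forcing implies about the mean fluxes outside the forcing range. The main step is to show that \emph{every} spectrum, with every vertical structure, can be sustained there (Theorem \ref{th:all}). This turns the sign test into a necessary and sufficient condition and gives the optimal form of \eqref{eq:GT} for any number of layers (Theorem \ref{th:opt}). Two further constructions control the dissipation inside the forcing range as well, so that the fluxes can be compared with the total injection (Theorems \ref{th:one} and \ref{th:rev}). The inequalities themselves are elementary. The work lies in constructing solutions of the full equations that show them to be the only ones.

The constructions borrow from control theory. Approximate controllability by a few Fourier modes is due to Agrachev \& Sarychev (2006). The use of a strong auxiliary flow goes back to Coron (1996), and conjugating one control by another is standard (Jurdjevic 1997). Our condition on the forced modes is that of Hairer \& Mattingly (2006). Nersesyan (2015), Koike \emph{et al.} (2025) and Rissel \& Tucsnak (2025) follow prescribed trajectories in norms that are weak in time. Neither control of the final state nor weak tracking determines a mean spectrum, since large brief excursions contribute to quadratic averages. We need a control for which such contributions are confined to the forced modes.

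Section 2 sets up the models. Section 3 proves the optimal inequality and its converse. Sections 4 and 5 treat one-layer and multi-layer models, and section 6 treats flows that are not statistically steady. Section 7 states the limits of the results. An algebraic lemma is proved in Appendix A.

\section{Preliminaries}

All fields are real, $2\pi$-periodic in $\bx=(x_1,x_2)$, and of zero mean. Wavevectors $\bk,\bm,\bl\in\mathbb Z^2\setminus\{0\}$ have lengths $k,m,\ell$. A \emph{shell} is a possible value of this length, and $k^+$ is the first shell strictly above $k$. The potential vorticity $q=(q_1,\dots,q_N)$ obeys
\begin{equation}
\partial_t q+J(\psi,q)+\cD q=f,\qquad q=-\cL\psi, \label{eq:gov}
\end{equation}
where $J(a,b)=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$ acts layer by layer. We write $\psi_z=-\cL^{-1}z$ for any field $z$. With layer thicknesses $H_j>0$, put
\[
\langle v,v'\rangle=\sum_jH_jv_j(v_j')^*,\qquad (q,q')=\sum_{\bk}\langle\hat q(\bk),\hat q'(\bk)\rangle,\qquad \|q\|_s^2=\sum_{\bk}k^{2s}|\hat q(\bk)|^2,
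\]
where $|v|^2=\langle v,v\rangle$, and let $\|q\|=\|q\|_0$. The coordinate vectors of $\mathbb C^N$ are $e_1,\dots,e_N$. The symbol $L(k)$ of $\cL$ is of one of two types.
\begin{itemize}
\item[(I)] $N=1$, and $L(k)\ge ck$ is strictly increasing, with $c>0$. This covers 2D turbulence ($L=k^2$), the Charney--Hasegawa--Mima model ($L=k^2+k_R^2$) and surface QG ($L=k$).
\item[(II)] $L(k)=k^2I+S$, where the real matrix $S$ is self-adjoint and non-negative, with largest eigenvalue $k_R^2$. This is the $N$-layer QG model.
\end{itemize}
By the two-layer model we mean $H_1=H_2=1$ and $S=\frac12k_R^2\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.

The nonlinearity conserves the energy $E=-\frac12(\psi,q)$ and the enstrophy $G=\frac12\|q\|^2$, which GT call $A$ and $B$. It vanishes on any \emph{plane wave}, by which we mean a field supported on a single pair $\pm\bk$.

The operator $\cD$ has a matrix symbol $D(\bk)$ and maps real fields to real fields. A mode of amplitude $v$ loses energy and enstrophy at the rates
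\[
\cE_{\bk}(v)=\re\langle D(\bk)v,L(k)^{-1}v\rangle,\qquad \cG_{\bk}(v)=\re\langle D(\bk)v,v\rangle .
\]
We assume that, for some $p\ge1$, $\nu_0>0$ and $C_0,C_1\ge0$,
\begin{equation}
|D(\bk)|\le C_1k^{2p},\qquad \cG_{\bk}(v)\ge(\nu_0k^{2p}-C_0)|v|^2,\qquad \cE_{\bk}(v)>0\ \text{ for } v\ne0. \label{eq:ass}
\end{equation}
This allows hyperviscosity, hypodiffusion, unequal drag in the layers, radiative damping and the $\beta$-effect. Since $\|\nabla\psi\|_s\le C\|q\|_s$, the usual theory of the 2D Navier--Stokes equations applies (Temam 1984). Each initial datum in $L^2$ gives a unique global solution in $C_tL^2\cap L^2_tH^p$. On bounded time intervals it depends continuously, in this norm, on the datum and the force.

Forces are bounded in time and supported on a set $Z=-Z$ of wavevectors with lengths in $[k_1,k_2]$. We call $Z$ \emph{generating} if its integer combinations give all of $\mathbb Z^2$ and it contains vectors of two different lengths. The union of two integer shells $n$ and $n+1$ is an example.

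We shall compare solutions with reference paths $z(t)$ that are smooth in space, and continuous and piecewise smooth in time. The \emph{residual} of such a path is $\rho=\partial_tz+J(\psi_z,z)+\cD z-f$. The difference $w=q-z$ satisfies
\[
\partial_tw+J(\psi_w+\psi_z,w)+J(\psi_w,z)+\cD w=-\rho .
\]
On pairing with $w$, the only nonlinear term left is $(J(\psi_w,z),w)$, which is bounded by $C\|z\|_3\|w\|^2$. If $w(0)=0$, Gronwall's inequality gives
\begin{equation}
\sup_{[0,t_0]}\|w\|^2+\nu_0\int_0^{t_0}\|w\|_p^2\,dt\le C_2\Big(\int_0^{t_0}\|\rho\|\,dt\Big)^2, \label{eq:short}
\end{equation}
where $C_2$ depends only on $\cL$, the $H_j$, and an upper bound for $C_0t_0+\int_0^{t_0}\|z\|_3\,dt$.

For long times we also use the energy. By \eqref{eq:ass}, a large constant $\gamma$ gives $\cG_{\bk}+\gamma\cE_{\bk}\ge ck^{2p}|v|^2$ for all $\bk$. The quantity $V=\|w\|^2+\gamma(w,\cL^{-1}w)$ is equivalent to $\|w\|^2$. On pairing with $\psi_w$, the only nonlinear term left is $(J(\psi_z,w),\psi_w)=-(J(\psi_z,\psi_w),w)$, which has the same bound as before. Hence
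\begin{equation}
\dot V+c\|w\|_p^2\le C\|z\|_3V+C\|\rho\|V^{1/2}. \label{eq:long}
\end{equation}
The choice $z=0$ shows that all solutions are bounded in $L^2$, and that unforced solutions satisfy
\begin{equation}
\|q(t)\|\le Ce^{-ct}\|q(0)\|,\qquad \int_0^\infty\|q\|_p^2\,dt\le C\|q(0)\|^2. \label{eq:decay}
\end{equation}

The fluxes through $k$ are $\Pi_E(k,t)=(P_{>k}\psi,J(\psi,q))$ and $\Pi_G(k,t)=-(P_{>k}q,J(\psi,q))$, where $P_{>k}$ projects onto wavenumbers above $k$. An overbar denotes a long-time average, taken as a fixed generalized limit if it does not converge. Because solutions are bounded, the energy budget gives
\begin{equation}
\PE(k)=\overline{\sum_{m>k}\cE_{\bm}(\hat q(\bm))}\quad(k\ge k_2),\qquad
\PE(k)=-\overline{\sum_{m\le k}\cE_{\bm}(\hat q(\bm))}\quad(1\le k<k_1). \label{eq:budget}
\end{equation}
The same formulas hold for $\PG$ with $\cG$ in place of $\cE$. The mean injection rates $\varepsilon$ of energy and $\eta$ of enstrophy equal the means of the corresponding sums over all $\bm$. All these quantities are linear in the covariance
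\[
\Gamma_t(\bk)=\frac1t\int_0^t\hat q(\bk,s)\,\hat q(\bk,s)^\dagger\,ds .
\]
A \emph{spectrum} is any family of non-negative Hermitian matrices $\Sigma(\bk)$ with $\Sigma(-\bk)=\Sigma(\bk)^{\mathsf T}$ and $\sum k^{2p}|\Sigma(\bk)|<\infty$.

\section{Optimal flux inequalities for the forced-dissipative case}

Let $\lambda_-(\bm)$ and $\lambda_+(\bm)$ be the minimum and maximum of $\cG_{\bm}(v)/\cE_{\bm}(v)$ over $v\neq0$. Define
\begin{equation}
\Lambda(k)=\inf_{m>k}\lambda_-(\bm)\quad(k\ge k_2),\qquad
\Lambda(k)=\max_{m\le k}\lambda_+(\bm)\quad(1\le k<k_1).
\end{equation}
The infimum is finite because $\lambda_-(\bm)>0$ for large $m$.

\begin{theorem}\label{th:opt}
For every force on $Z$, every solution satisfies
\begin{equation}
\Lambda(k)\PE(k)-\PG(k)\le0\qquad\text{for } 1\le k<k_1\text{ and for }k\ge k_2. \label{eq:opt}
\end{equation}
If $Z$ is generating, the constant is optimal: for each such $k$, smooth time-periodic forces on $Z$ bring $\PG(k)/\PE(k)$ arbitrarily close to $\Lambda(k)$.
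\end{theorem}

The inequality follows term by term from \eqref{eq:budget}. Optimality is a consequence of the following converse, in which $\cD$ and $Z$ are fixed.

\begin{theorem}\label{th:all}
Let $Z$ be generating. For every spectrum $\Sigma$ and every $\delta>0$ there is a smooth force on $Z$, of period one in time, for which every solution of \eqref{eq:gov} satisfies
\[
\limsup_{t\to\infty}\sum_{\bk\notin Z}k^{2p}\,|\Gamma_t(\bk)-\Sigma(\bk)|\le\delta .
\]
\end{theorem}

To finish the proof of Theorem \ref{th:opt}, take $\Sigma$ supported on one pair $\pm\bm$, with $\Sigma(\bm)=vv^\dagger$ and $(\bm,v)$ nearly extremal. The same choice decides every other linear flux inequality. By \eqref{eq:budget}, a finite linear combination of mean fluxes outside the forcing range is the mean of a sum of Hermitian forms, one for each wavevector. It is non-negative for all forces on $Z$ \emph{if and only if} each of these forms is non-negative.

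The proof of Theorem \ref{th:all} uses a space $\cF$ of allowed forces and a set $\cS\subset\cF$ of plane waves, which we call stirrers. We need three choices.
\begin{itemize}
\item[(i)] $Z$ is generating, $\cF$ consists of all fields on $Z$, and $\cS$ of all plane waves on $Z$.
\item[(ii)] The model is of type (II) with $N\ge2$ and $S_{N,N-1}\ne0$. The sets $Z$ and $\cF$ are as in (i), and $\cS$ consists of the plane waves on $Z$ whose bottom streamfunction $\psi_N$ vanishes.
\item[(iii)] The model is the two-layer model with $k_R^2\notin\mathbb Z$. The space $\cF$ consists of the \emph{thermal} fields on $Z$, those with $f_2=-f_1$, and $\cS$ of the plane waves in $\cF$. Let $Z_0$ be the set of elements of $Z$ that are sums of two non-parallel elements of $Z$ of different lengths. We require $Z_0$ to be generating.
\end{itemize}
The last requirement holds for any octave $n\le k\le 2n$ with integer $n\ge2$. Indeed $(j,0)=(j,n)+(0,-n)$ for $j=n,n+1$, and likewise for $(0,j)$.

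Write $B_\Theta y=J(\psi_\Theta,y)+J(\psi_y,\Theta)$.

\begin{lemma}\label{lem:gen}
In each of these cases, every trigonometric polynomial of zero mean is a finite sum of terms $B_{\Theta_1}\cdots B_{\Theta_i}u$, with $i\ge0$, $u\in\cF$ and $\Theta_1,\dots,\Theta_i\in\cS$.
\end{lemma}

The proof is in Appendix A. The next lemma moves the flow between any two states while leaving almost no trace in the covariance of the unforced modes.

\begin{lemma}\label{lem:jump}
Assume one of (i)--(iii), and only the first bound in \eqref{eq:ass}. Let $q^0,q^1$ be trigonometric polynomials. There is an integer $n_0$ such that, for $0<\tau\le1$, one can find a path $z=a+y$ from $q^0$ to $q^1$ of duration $n_0\tau$, and a smooth $\cF$-valued force vanishing near both ends, with $a(t)\in\cS$ and
\begin{equation}
\sup_t\|a\|_s=o(\tau^{-1}),\qquad \sup_t\|y\|_s=O(\tau^{-1/8}),\qquad \int\|\rho\|\,dt=O(\tau^{3/4}) \label{eq:jump}
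\end{equation}
as $\tau\to0$, for every $s$. If $q^1$ ranges over a bounded set in a finite-dimensional space, the bounds are uniform and the force depends continuously on $q^1$.
\end{lemma}

We call such a path a \emph{jump}. By \eqref{eq:jump}, it satisfies
\begin{equation}
\int\|z\|_s\,dt\to0,\qquad \int\|y\|_s^2\,dt=O(\tau^{3/4}),\qquad \int\|z\|_s^2\,dt=O(\tau^{-1}). \label{eq:jump2}
\end{equation}

\begin{proof}
The operator $B_\Theta$ is the sum of layerwise transport by a smooth incompressible flow and an operator bounded on every $H^s$. Thus $e^{-tB_\Theta}$ is a strongly continuous group on every $H^s$.

Fix a smooth non-decreasing function $\sigma$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Starting from a smooth state $y_0$, we use two moves, each of duration $\tau$. A \emph{kick} by $u\in\cF$ is
\[
a=0,\qquad y=y_0+\sigma(t/\tau)u,\qquad f=\partial_ty .
\]
For a \emph{stir} by $\Theta\in\cS$, solve $\tilde y'=-B_\Theta\tilde y-\cD\Theta$ with $\tilde y(0)=y_0$, and put
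\[
a=\tau^{-1}\sigma'(t/\tau)\Theta,\qquad y=\tilde y(\sigma(t/\tau)),\qquad f=\partial_ta .
\]
Since $J(\psi_\Theta,\Theta)=0$, both moves have the residual
\begin{equation}
\rho=J(\psi_y,y)+\cD y. \label{eq:res}
\end{equation}

A stir acts on $y_0$ as an affine map with linear part $e^{-B_\Theta}$, and its inverse is the stir by $-\Theta$. Stir successively by $-\Theta_1,\dots,-\Theta_i$, kick by $u$, and then stir by $\Theta_i,\dots,\Theta_1$. Whatever the initial state, the net effect is to add exactly
\begin{equation}
e^{-B_{\Theta_1}}\cdots e^{-B_{\Theta_i}}u. \label{eq:conj}
\end{equation}

Expand $v=q^1-q^0$ by Lemma \ref{lem:gen}, with at most $i_0\ge1$ operators in each term. Set $n=8i_0$ and $h=\tau^{1/n}$. Choose $c_0,\dots,c_n$ so that $\sum_jc_jP(j)=-P'(0)$ for all polynomials $P$ of degree at most $n$. By Taylor's formula, the operator
\[
B^h_\Theta=h^{-1}\sum_{j=0}^nc_je^{-jhB_\Theta}
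\]
satisfies $\|(B^h_\Theta-B_\Theta)y\|_s\le C_sh^n\|y\|_{s+n+1}$. Replace every $B_\Theta$ in the expansion of $v$ by $B_\Theta^h$, and call the result $v^h$. Making the replacements one factor at a time gives $\|v^h-v\|_s=O(\tau)$ for every $s$.

The field $v^h$ is a sum of a fixed number of terms \eqref{eq:conj}. Their stirrers $jh\Theta$ are $O(h)$, and their kicks are $O(h^{-i_0})=O(\tau^{-1/8})$. Performing these moves in turn leads from $q^0$ to $q^0+v^h$, with the first two bounds in \eqref{eq:jump}. By \eqref{eq:res}, the residual is $O(\tau^{-1/4})$ during a time $O(\tau)$. We finish with the segment $y=q^0+v^h+\sigma(t/\tau)(v-v^h)$, with $a=f=0$. Its residual has the extra term $\partial_ty$, which contributes $O(\tau)$ to the integral.

For the last assertion, expand $q^0$ and a basis of the finite-dimensional space once and for all. The force then depends on $q^1$ only through the kicks, and does so affinely.
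\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
After truncating and diagonalizing $\Sigma$, we may assume that $\Sigma=\sum_i\hat Y_i\hat Y_i^\dagger$ off $Z$, for finitely many plane waves $Y_i$. Let $\theta>0$ be small. For each $i$ in turn, jump from $0$ to $\theta^{-1/2}Y_i$, follow the exact unforced solution $\theta^{-1/2}e^{-t\cD}Y_i$ for a time $\theta$, and jump back to $0$. Remain at $0$ until $t=1$, and repeat periodically. This defines $z$ and a smooth periodic force.

The $i$th unforced segment contributes $\hat Y_i\hat Y_i^\dagger+O(\theta)$ to $\int_0^1\hat z\hat z^\dagger dt$, and $O(\theta^{1/2})$ to $\int_0^1\|z\|_3dt$. The stirrers vanish off $Z$. Hence, by \eqref{eq:jump2}, as $\tau\to0$ with $\theta$ fixed,
\[
\sum_{\bk\notin Z}k^{2p}\Big|\int_0^1\hat z\hat z^\dagger dt-\Sigma\Big|\le C\theta+o(1),\qquad
\int_0^1\|z\|_3\,dt\le C\theta^{1/2}+o(1),
\]
and $\rho_1=\int_0^1\|\rho\|\,dt\to0$.

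For any solution, \eqref{eq:long} shows that $W=V^{1/2}$ obeys $\dot W\le(C\|z\|_3-c')W+C\|\rho\|$, with constants independent of $\theta$ and $\tau$. Choose $\theta$ and then $\tau$ so small that $C\int_0^1\|z\|_3dt\le c'/2$. By periodicity,
\[
\exp\int_s^t(C\|z\|_3-c')\le e^{c'/2}e^{-c'(t-s)/2},
\]
so $\limsup W\le C\rho_1$. Integrating \eqref{eq:long} now gives $\limsup t^{-1}\int_0^t\|w\|_p^2\le C\rho_1^2$.

Finally, $|\hat q\hat q^\dagger-\hat z\hat z^\dagger|\le C|\hat w|(|\hat z|+|\hat w|)$, and $\int_0^1\sum_{\bk\notin Z}k^{2p}|\hat z|^2dt$ is bounded. By the Cauchy--Schwarz inequality, the long-time covariances of $q$ and $z$ off $Z$ differ by $O(\rho_1)$ in the norm of the theorem. Taking $\theta$ and then $\tau$ small completes the proof.
\end{proof}

In case (iii), the same proof gives Theorems \ref{th:opt} and \ref{th:all} with purely thermal forces.

For later use we record a way of turning isolated episodes into a statistically steady state.

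\begin{lemma}\label{lem:rep}
Let $f_1,\dots,f_n$ be smooth forces on $Z$ with compact support in $t>0$, and let $q^{(i)}$ be the solutions they produce from rest. Put $\Sigma=\sum_i\int_0^\infty\hat q^{(i)}\hat q^{(i)\dagger}dt$. Apply the forces cyclically, starting one every $T$ units of time. For any $\delta>0$ and all large $T$, every solution satisfies
\[
\limsup_{t\to\infty}\sum_{\bk}k^{2p}\,|nT\,\Gamma_t(\bk)-\Sigma(\bk)|\le\delta .
\]
\end{lemma}

\begin{proof}
Fix $t_1$ beyond the supports of the forces, so large that all $\|q^{(i)}(t_1)\|$ are small. By \eqref{eq:long} with $z=0$, every solution has $\limsup_j\|q(jT)\|\le Ce^{-cT}$. By continuous dependence, each sufficiently late episode is therefore close to the corresponding $q^{(i)}$ in $C_tL^2\cap L_t^2H^p$ during its first $t_1$ units of time. By \eqref{eq:decay}, the remaining contributions to $\int\|q\|_p^2dt$ are small for both solutions, uniformly in $T$.
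\end{proof}

\section{Implications for one-layer turbulence}

For models of type (I) we have $\lambda_\pm(\bm)=L(m)$, so $\Lambda(k)=L(k^+)$ above the forcing range. Thus \eqref{eq:GT} is optimal up to the gap between shells. To learn what \emph{fraction} of the energy goes downscale, however, we must also control the dissipation of the forced modes, which is large in the proof of Theorem \ref{th:all}.

\medskip
(a) \emph{The whole dissipation spectrum:}
Suppose that $D(\bk)=d(k)$ is real and strictly increasing. This includes $d=\nu k^{2p}+r$, that is, viscosity or hyperviscosity with Ekman damping $r\ge0$. Let $D_E(k,t)$ be the average over $[0,t]$ of the rate of energy dissipation in the shell $k$.

\begin{theorem}\label{th:one}
Let $Z$ be generating, and let $\mu$ be any probability distribution on the shells with $\sum L(k)\mu(k)<\infty$. For every $\delta>0$ there are a smooth time-periodic force on $Z$ and a number $\varepsilon_0>0$ such that every solution satisfies
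\[
\limsup_{t\to\infty}\sum_{\text{all shells }k}L(k)\,\big|D_E(k,t)/\varepsilon_0-\mu(k)\big|\le\delta .
\]
\end{theorem}

The idea is to jump to a plane wave so strong that its free decay dissipates far more than the jump does. Such a wave may be violently unstable. We therefore select a nearby state that stays on the same shell while it decays. The monotonicity we use is a form of that of the Dirichlet quotient, and the selected states are finite-time analogues of points on the spectral manifolds of Foias \& Saut (1984).

\begin{proof}
We may assume that $\mu$ has finite support. Fix a shell $k_*$ in the support and a plane wave $Y$ on it with $E(Y)=\mu(k_*)$. By Lemma \ref{lem:rep}, it suffices to find, for every small $\delta$ and all large $A$, one episode starting from rest whose total energy losses $I(k)$ in the shells satisfy
\begin{equation}
\sum_kL(k)\,\big|A^{-2}I(k)-E(Y)\mathbf 1_{k=k_*}\big|\le C\delta . \label{eq:episode}
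\end{equation}
The episodes for the different shells are then combined with a common value of $A$.

\emph{Step 1: the jump.} Let $X$ be the finite-dimensional space of fields with wavenumbers below $k_*$, and let $P$ be the projection onto $X$. For $\xi\in X$ with $\|\xi\|\le\delta$, apply Lemma \ref{lem:jump} with zero dissipation and $\tau=A^{-1/2}$. This gives a jump $z$ from $0$ to $Y+\xi$, with force $f_\xi$.

Let $\tilde q$ be the solution from rest with force $f_\xi$ and dissipation $\cD/A$. The integrated residual of $z$ for this equation is at most $O(\tau^{3/4})+A^{-1}\int\|\cD z\|dt=o(1)$. Hence \eqref{eq:short} gives
\[
\sup\|\tilde q-z\|^2+A^{-1}\int\|\tilde q-z\|_p^2\,dt=o(1)
\]
on the jump. The field $q_\xi(t)=A\tilde q(At)$ solves \eqref{eq:gov} with dissipation $\cD$ and force $A^2f_\xi(At)$. Let $t_0=n_0\tau/A$. Using \eqref{eq:jump2}, we obtain, uniformly in $\xi$,
\begin{equation}
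\|A^{-1}q_\xi(t_0)-Y-\xi\|=o(1),\qquad \int_0^{t_0}\|q_\xi\|_p^2\,dt=O(A/\tau)+o(A^2)=o(A^2). \label{eq:launch}
\end{equation}
After $t_0$ the force is zero.

\emph{Step 2: a monotone quantity.} Let
\[
Q(q)=2G-2L(k_*)E=\sum_{\bm}\Big(1-\frac{L(k_*)}{L(m)}\Big)|\hat q(\bm)|^2,
\]
and let $q^\perp$ be the part of $q$ off the shell $k_*$. For $t\ge t_0$,
\begin{align}
\frac d{dt}\Big[e^{2d(k_*)(t-t_0)}Q\Big]
&=-2e^{2d(k_*)(t-t_0)}\sum_{\bm}\Big(1-\frac{L(k_*)}{L(m)}\Big)\big(d(m)-d(k_*)\big)|\hat q(\bm)|^2\nonumber\\
&\le-c\|q^\perp\|_p^2 . \label{eq:mono}
\end{align}
Indeed, the two factors in the sum have the same sign, and their product is at least $cm^{2p}$ for $m\ne k_*$. The constant does not depend on $A$.

\emph{Step 3: the choice of $\xi$.} By \eqref{eq:decay}, we can fix $t_1>t_0$ such that $\int_{t_1}^\infty\|q_\xi\|_p^2dt\le\delta^2A^2$ for all $\xi$. The form $Q$ is bounded on $L^2$, is negative definite on $X$, and has $Y$ in its kernel. Thus, for large $A$, \eqref{eq:launch} gives $Q(q_\xi(t_0))<0$ on the sphere $\|\xi\|=\delta$. By \eqref{eq:mono} this sign persists, so $Pq_\xi(t)\ne0$ on that sphere for all $t\ge t_0$.

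The map $\xi\mapsto A^{-1}Pq_\xi(t_0)$ is continuous and uniformly close to the identity, so it has Brouwer degree one at the origin. By homotopy in $t$, the same holds at $t_1$. Hence $Pq_\xi(t_1)=0$ for some $\xi$. If $X=\{0\}$ this is automatic.

For this $\xi$ we have $Q(q_\xi(t_1))\ge0$, and integration of \eqref{eq:mono} yields
\[
c\int_{t_0}^{t_1}\|q_\xi^\perp\|_p^2\,dt\le Q(q_\xi(t_0))\le C\delta^2A^2 .
\]
Together with \eqref{eq:launch} and the choice of $t_1$, this gives $\sum_{k\ne k_*}L(k)I(k)\le C\delta^2A^2$. The total energy dissipated is $E(q_\xi(t_0))+o(A^2)=A^2(E(Y)+O(\delta))$. These two facts prove \eqref{eq:episode}.
\end{proof}

(b) \emph{The largest downscale fraction:}
The difference $\eta-L(1)\varepsilon$ is the mean of $\sum_{\bm}[L(m)-L(1)]\cE_{\bm}$, in which every term is non-negative. Therefore
\begin{equation}
\frac{\PE(k)}{\varepsilon}\le\frac{\eta/\varepsilon-L(1)}{L(k^+)-L(1)},\qquad k\ge k_2 . \label{eq:frac}
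\end{equation}
Bounds of this kind are classical (Fj{\o}rtoft 1953; Eyink 1996; Foias \emph{et al.} 2002). Theorem \ref{th:one}, with $\mu$ supported on the shells $1$ and $k^+$, shows that solutions come arbitrarily close to equality. This holds at every fixed viscosity and for every ratio $\eta/\varepsilon$ between $L(1)$ and $L(k^+)$.

\medskip
(c) \emph{More energy can go downscale than upscale:}
Consider the Navier--Stokes equations forced on the two shells $n$ and $n+1$, with $n\ge2$. Give $\mu$ the weight
\[
\mu(n+2)=\frac{n^2+n-1}{n^2+4n+3},
\]
and put the remaining weight on the shell $1$. Then $\eta/\varepsilon$ is close to $n^2+n$, which lies strictly between $n^2$ and $(n+1)^2$. Consequently the mean energy injection is positive on both forced shells. Nevertheless the fraction leaving the forcing range downscale is close to $\mu(n+2)$. This exceeds $3/4$ for $n=10$ and tends to one as $n\to\infty$.

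The weighted inequality of GT is not contradicted, because its integral also runs across the forcing range. Its interpretation as a comparison of the two outgoing fluxes does need a separation of scales. By \eqref{eq:frac}, less than half of the energy crosses $k$ when $L(k^+)>2\eta/\varepsilon-L(1)$, and by (b) this threshold cannot be lowered.

\section{Implications for multi-layer QG turbulence}

We now take a model of type (II) and write $D=ML^{-1}$, so that the matrix $M(k)$ acts on the streamfunction. For $v=L(m)\phi$,
\begin{equation}
\cE_{\bm}=\re\langle M\phi,\phi\rangle,\qquad \cG_{\bm}=m^2\cE_{\bm}+\re\langle M\phi,S\phi\rangle . \label{eq:forms}
\end{equation}

(a) \emph{The Danilov inequality in two layers:}
Let $M=\operatorname{diag}(d_1(m),d_2(m))$, with $d_j>0$ and \eqref{eq:ass} satisfied. In the variables $u_j=d_j^{1/2}\phi_j$,
\[
\cE_{\bm}=|u|^2,\qquad \cG_{\bm}=\Big(m^2+\frac{k_R^2}2\Big)|u|^2-\frac{k_R^2}2\,\frac{d_1+d_2}{\sqrt{d_1d_2}}\,\re(u_1u_2^*).
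\]
It follows that
\[
\lambda_\pm(\bm)=m^2+\frac{k_R^2}2\Big(1\pm\frac{d_1+d_2}{2\sqrt{d_1d_2}}\Big).
\]
Let $Z$ be generating and $k\ge k_2$. By Theorem \ref{th:opt}, \emph{the inequality $k^2\PE(k)\le\PG(k)$ holds for all forces on $Z$ if and only if}
\begin{equation}
\frac{d_1(m)+d_2(m)}{2\sqrt{d_1(m)d_2(m)}}\le1+\frac{2(m^2-k^2)}{k_R^2}\qquad\text{for all shells }m>k. \label{eq:iff}
\end{equation}
In case (iii) the criterion is the same when only thermal forces are admitted.

Letting $k$ approach a shell from below shows that the inequality holds for all $k\ge k_2$ exactly when $d_1=d_2$ on every shell above $k_2$. Asymmetric dissipation, which was known to be necessary for a violation, is thus also sufficient for some force to produce one. For bottom drag, $d_1=\nu m^{2p+2}$ and $d_2=d_1+rm^2$, and
\[
\Lambda(k)\sim-\tfrac14k_R^2\,(r/\nu)^{1/2}(k^+)^{-p}\qquad\text{as }\nu\to0 .
\]
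At small viscosity, enstrophy can therefore flow upscale through a wavenumber above the forcing range while energy flows downscale through it.

\medskip
(b) \emph{Drag with radiative damping:}
For any number of layers, let
\begin{equation}
M=\nu k^{2p+2}I+k^2R+\kappa S,\qquad R=\operatorname{diag}(r_1,\dots,r_N),\quad 0\le r_j\le r . \label{eq:M}
\end{equation}
The last term is Newtonian cooling at the rate $\kappa$.

\begin{theorem}\label{th:rad}
Let $\kappa>0$ and $k_\kappa=\frac14k_R\sqrt{r/\kappa}$. For every $\nu>0$, every force on $Z$, and every $k\ge k_2$ with $k>k_\kappa$,
\begin{equation}
k(k-2k_\kappa)\,\PE(k)\le\PG(k),\qquad \PE(k)\le\frac{\eta+k_\kappa^2\varepsilon}{(k-k_\kappa)^2}. \label{eq:rad}
\end{equation}
\end{theorem}

\begin{proof}
The viscous and radiative parts of $\re\langle M\phi,S\phi\rangle$ are non-negative. For the drag, use $|R\phi|^2\le r\langle R\phi,\phi\rangle$ and $|S\phi|^2\le k_R^2\langle S\phi,\phi\rangle$ to get
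\[
m^2|\langle R\phi,S\phi\rangle|\le4mk_\kappa\big(m^2\langle R\phi,\phi\rangle\big)^{1/2}\big(\kappa\langle S\phi,\phi\rangle\big)^{1/2}\le2mk_\kappa\,\cE_{\bm}.
\]
By \eqref{eq:forms}, $\cG_{\bm}+k_\kappa^2\cE_{\bm}\ge(m-k_\kappa)^2\cE_{\bm}$. Summing over $m>k$ gives the first inequality. Summing over all $\bm$, and dropping the terms $m\le k$ on the right, gives the second.
\end{proof}

For a given ratio $\eta/\varepsilon$, the downscale fraction is thus $O(k^{-2})$, however asymmetric the drag and however small the viscosity. Moreover, for $k>2k_\kappa$ the transition wavenumber $(\PG/\PE)^{1/2}$ is at least $k-2k_\kappa$.

\medskip
(c) \emph{Bottom drag alone:}
Without radiative damping no bound of this kind survives.

\begin{theorem}\label{th:rev}
In \eqref{eq:M} let $\kappa=0$ and $R=\operatorname{diag}(0,\dots,0,r)$, with $r>0$, $N\ge2$ and $S_{N,N-1}\ne0$. Let $Z$ be generating, and fix $K\ge k_2$, $\lambda\in\mathbb R$ and $\delta>0$. For every sufficiently small $\nu>0$ there is a smooth time-periodic force on $Z$ for which every solution has $\varepsilon>0$ and
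\[
|\PE(k)-\varepsilon|+|\PG(k)-\lambda\varepsilon|+|\eta-\lambda\varepsilon|\le\delta\varepsilon\qquad\text{for all }k_2\le k\le K .
\]
\end{theorem}

\begin{proof}
Write $\cD=\cD_0+\nu\mathcal H$, where $\cD_0$ is the drag. In this proof constants are independent of $\nu$. The symbol of $\cD_0$ is bounded, and
\begin{equation}
\cG_{\bk}(v)\ge(c\nu k^{2p}-C_0)|v|^2,\qquad \cE_{\bk}(v)\ge c\nu|v|^2. \label{eq:unif}
\end{equation}
For $v=L(k)\phi$, the drag contributes $H_Nrk^2|\phi_N|^2$ to $\cE_{\bk}$ and $H_Nrk^2\re(\phi_Nv_N^*)$ to $\cG_{\bk}$.

\emph{Step 1: the main episode.} Choose $\bm$ with $m>K$. Since $S_{N,N-1}\ne0$, there is a real vector $\phi$ with $\phi_N=1$ and $(L(m)\phi)_N=\lambda$. Put $Y=L(m)\phi\cos(\bm\cdot\bx)$. During a time $\theta$, the solution $e^{-t\cD_0}Y$ loses energy $I_E>0$ and enstrophy $I_G$, and $I_G/I_E\to\lambda$ as $\theta\to0$. Fix $\theta$ so that $|I_G/I_E-\lambda|\le\delta/4$.

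Let $z$ jump from $0$ to $Y$, follow this solution for the time $\theta$, and jump back to $0$, which it reaches at a time $t_0$. Afterwards $z$ and the force vanish. For the jumps use Lemma \ref{lem:jump} with the operator $\cD_0$, the stirrers of case (ii), and $\tau=\nu^{4/5}$. Let $q$ solve the full equation from rest with this force, and put $w=q-z$.

The viscous term adds $O(\nu)$ to the integrated residual, which is therefore $O(\nu^{3/5})$. By \eqref{eq:short},
\[
\sup_{[0,t_0]}\|w\|^2+\nu\int_0^{t_0}\|w\|_p^2\,dt=O(\nu^{6/5}).
\]
After $t_0$, the energy budget and \eqref{eq:unif} give $\int_{t_0}^\infty\|q\|^2dt\le C\nu^{-1}\|q(t_0)\|^2=O(\nu^{1/5})$. The enstrophy budget then gives the same bound for $\nu\int_{t_0}^\infty\|q\|_p^2dt$. Also $\nu\int\|z\|_p^2dt=O(\nu/\tau)=O(\nu^{1/5})$. Altogether,
\begin{equation}
\int_0^\infty\big(\|w\|^2+\nu\|q\|_p^2\big)\,dt=O(\nu^{1/5}). \label{eq:small}
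\end{equation}

By \eqref{eq:small}, all viscous losses tend to zero with $\nu$. The fields $w$ and $y$ tend to zero in $L^2_tL^2$. The stirrers $a$ are supported on $Z$ and have $\psi_N=0$. They therefore affect neither the energy removed by the drag nor any loss above $k_2$. Hence, for $k_2\le k\le K$, both the total energy loss and the energy loss above $k$ tend to $I_E$, and the enstrophy loss above $k$ tends to $I_G$.

The total enstrophy loss $I_G'$ also contains a cross term between $a$ and $y+w$. By \eqref{eq:jump}, this term is at most $C\int\|a\|\,\|y+w\|\,dt=O(\tau^{-1/8})$. Thus $I_G'=O(\nu^{-1/10})$.

\emph{Step 2: adjusting the enstrophy injection.} Fix $\bl\in Z$ and a non-zero function $\chi\in C_c^\infty(0,1)$. For $b=O(\nu^{-1/10})$, the plane wave
\[
q=\chi(t)\,L(\ell)\big(\nu^{1/10}e_N+b\,\nu^{-1/10}e_{N-1}\big)\cos(\bl\cdot\bx)
\]
is an exact solution with a force on $Z$. It loses energy $O(\nu^{1/5})$ and enstrophy $c_*b+O(\nu^{1/5})$, where
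\[
c_*=\tfrac12H_Nr\ell^2S_{N,N-1}\int\chi^2dt\ne0 .
\]
It has no losses above $k_2$. Take $b=(I_G-I_G')/c_*$. The two episodes together then lose energy $I_E+o(1)$ and enstrophy $I_G+o(1)$, both in total and above $k$. Fix $\nu$ small, and apply Lemma \ref{lem:rep} and \eqref{eq:budget}.
\end{proof}

For $\lambda>0$ this is the flux configuration proposed by Tung \& Orlando (2003): both fluxes are downscale and nearly constant over an arbitrarily long range. The transition wavenumber $\lambda^{1/2}$ can be placed anywhere. In particular, even when $\eta/\varepsilon$ lies between $k_1^2$ and $k_2^2$, almost all the energy can go downscale. The conclusion of GT therefore does not extend to layered models whose only large-scale damping is bottom drag.

\section{Flux inequalities for time-dependent flows}

For decaying turbulence GT assumed that the spectrum keeps spreading. The assumption is unnecessary once the fluxes are integrated in time, and the constant is the same as in the steady case.

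Let the force be supported on $Z$, or be zero, and let the initial spectrum be confined to $[k_1,k_2]$. Then, for every $T>0$,
\begin{equation}
\int_0^T\big[\Lambda(k)\Pi_E(k,t)-\Pi_G(k,t)\big]\,dt\le0\qquad\text{for } 1\le k<k_1\text{ and for }k\ge k_2. \label{eq:time}
\end{equation}
To see this for $k\ge k_2$, use the budgets to write the left-hand side as
\[
\frac12\sum_{m>k}\big\langle(\Lambda(k) L(m)^{-1}-I)\hat q(\bm,T),\hat q(\bm,T)\big\rangle+\int_0^T\sum_{m>k}\big(\Lambda(k)\cE_{\bm}-\cG_{\bm}\big)\,dt .
\]
The second term is non-positive by the definition of $\Lambda$. If $v$ is an eigenvector of $L(m)$, then $\cG_{\bm}(v)/\cE_{\bm}(v)$ equals its eigenvalue. All eigenvalues of $L(m)$ therefore lie in $[\lambda_-(\bm),\lambda_+(\bm)]$, and the first term is non-positive too. For $k<k_1$ both terms change sign and the sums run over $m\le k$, so the same argument applies with $\lambda_+$.

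\section{Concluding remarks}

We have found the optimal flux inequality for one-layer and multi-layer models with band-limited forcing. We have also shown that, up to arbitrarily small errors, the budgets \eqref{eq:budget} are the only restriction on the mean fluxes outside the forcing range. In one layer, the bound \eqref{eq:frac} on the downscale energy fraction is sharp. In two layers, the Danilov inequality is decided by \eqref{eq:iff}. For layered models with bottom drag, the downscale fraction is small uniformly in the viscosity when radiative damping is present, and can be close to one when it is absent.

The forces we construct are smooth, periodic and independent of the state of the flow, and the conclusions hold for all initial data. They are, however, strong, intermittent and designed for the purpose. The results do not say which spectrum is selected by steady forcing, white noise or baroclinic instability, and they make no claim that the transfer is local in scale. Theorem \ref{th:one} also needs an increasing damping rate, so it does not cover hypodiffusion, although Theorems \ref{th:opt} and \ref{th:all} do. Any stronger theorem on the direction of the cascades must use more about the force than the range of wavenumbers it occupies.

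\appendix
\section{Generation of all Fourier modes}

We prove Lemma \ref{lem:gen}. Let $\mathcal V$ be the complex span of the terms in the lemma, and let $V_{\bk}=\{v\in\mathbb C^N: ve^{i\bk\cdot\bx}\in\mathcal V\}$. Call $\bk$ \emph{full} if $V_{\bk}=\mathbb C^N$. It suffices to show that every wavevector is full, since one can then take real parts.

The operator $B_\Theta$ is linear in $\Theta$, so $\mathcal V$ is also invariant under complex combinations of stirrers. For $\psi_\Theta=\beta e^{i\bl\cdot\bx}$ and $\psi_y=\phi e^{i\bk\cdot\bx}$,
\begin{equation}
B_\Theta y=(\bl\times\bk)\big[\beta\circ L(k)\phi-\phi\circ L(\ell)\beta\big]e^{i(\bk+\bl)\cdot\bx}, \label{eq:triad}
\end{equation}
where $\circ$ is the componentwise product. Call the step from $\bk$ to $\bk+\bl$ \emph{allowed} if $\bl\in Z$, $\bl\times\bk\ne0$ and $k\ne\ell$. An allowed step from a full wavevector ends at a full wavevector, for the following reasons.

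In case (i), the choice $\beta=\phi=e_j$ makes the bracket in \eqref{eq:triad} equal to $[L(k)_{jj}-L(\ell)_{jj}]e_j\ne0$, for every $j$.

In case (ii), this choice gives $e_j$ for $j<N$. The choice $\beta=e_{N-1}$, $\phi=e_N$ gives $S_{N-1,N}e_{N-1}-S_{N,N-1}e_N$, which supplies $e_N$.

In case (iii), $\beta=(1,-1)$ and the bracket is $\beta\circ[L(k)-(\ell^2+k_R^2)I]\phi$. The matrix here has the eigenvalues $k^2-\ell^2$ and $k^2-\ell^2-k_R^2$. Neither vanishes, because $k\ne\ell$ and $k_R^2\notin\mathbb Z$.

Next, there is a symmetric generating set $Z_0\subset Z$ of full wavevectors. In cases (i) and (ii) take $Z_0=Z$. In case (iii), $V_{\bk}$ contains $(1,-1)$ for every $\bk\in Z$. The choice $\beta=\phi=(1,-1)$ makes the bracket equal to $(k^2-\ell^2)(1,1)$, so the set $Z_0$ defined in (iii) is full.

It remains to reach every wavevector from $Z_0$ by allowed steps. This is the lattice lemma of Hairer \& Mattingly (2006), of which we include a proof.

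The set $Z_0$ contains non-parallel vectors $\bl_1,\bl_2$ with $\ell_1>\ell_2$. By symmetry we may assume $\bl_1\cdot\bl_2\ge0$. All the vectors $\bl_1+n\bl_2$ with $n\ge0$ are then reached, so the full set is unbounded.

Far from the origin, a step by $\bl\in Z_0$ is allowed unless $\bk$ is parallel to $\bl$. In that case it can be replaced by the three allowed steps $\bl',\bl,-\bl'$, where $\bl'\in Z_0$ is not parallel to $\bl$. The unit vectors are sums of elements of $Z_0$, so outside a large square one can pass between any two neighbouring lattice points. All points outside that square are therefore full.

Finally, given any $\bk\ne0$, choose $\bl\in Z_0$ not parallel to $\bk$, with $\bk\cdot\bl\ge0$. For $n\ge1$ we have $|\bk+n\bl|>\ell$, so the step from $\bk+n\bl$ to $\bk+(n-1)\bl$ is allowed. Starting from a large $n$, we conclude that $\bk$ is full. \qed

\section*{References}
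\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Agrachev, A. A. \& Sarychev, A. V. 2006 Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing. \emph{Commun. Math. Phys.} \textbf{265}, 673--697.
\item Bedrossian, J., Coti Zelati, M., Punshon-Smith, S. \& Weber, F. 2020 Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.} \textbf{237}, 103--145.
\item Charney, J. G. 1971 Geostrophic turbulence. \emph{J. Atmos. Sci.} \textbf{28}, 1087--1095.
\item Constantin, P., Foias, C. \& Manley, O. P. 1994 Effects of the forcing function spectrum on the energy spectrum in 2-D turbulence. \emph{Phys. Fluids} \textbf{6}, 427--429.
\item Coron, J.-M. 1996 On the controllability of 2-D incompressible perfect fluids. \emph{J. Math. Pures Appl.} \textbf{75}, 155--188.
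\item Eyink, G. L. 1996 Exact results on stationary turbulence in 2D: consequences of vorticity conservation. \emph{Physica D} \textbf{91}, 97--142.
\item Farazmand, M. M., Kevlahan, N. K.-R. \& Protas, B. 2011 Controlling the dual cascade of two-dimensional turbulence. \emph{J. Fluid Mech.} \textbf{668}, 202--222.
\item Fj{\o}rtoft, R. 1953 On the changes in the spectral distribution of kinetic energy for twodimensional, nondivergent flow. \emph{Tellus} \textbf{5}, 225--230.
\item Foias, C., Jolly, M. S., Manley, O. P. \& Rosa, R. 2002 Statistical estimates for the Navier--Stokes equations and the Kraichnan theory of 2-D fully developed turbulence. \emph{J. Stat. Phys.} \textbf{108}, 591--645.
\item Foias, C. \& Saut, J.-C. 1984 Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds. \emph{Indiana Univ. Math. J.} \textbf{33}, 459--477.
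\item Gkioulekas, E. 2014 Energy and potential enstrophy flux constraints in quasi-geostrophic models. \emph{Physica D} \textbf{284}, 27--41.
\item Gkioulekas, E. 2018 The role of the asymmetric Ekman dissipation term on the energetics of the two-layer quasi-geostrophic model. arXiv:1810.07629.
\item Gkioulekas, E. \& Tung, K. K. 2007\emph{a} Is the subdominant part of the energy spectrum due to downscale energy cascade hidden in quasi-geostrophic turbulence? \emph{Discrete Contin. Dyn. Syst. B} \textbf{7}, 293--314.
\item Gkioulekas, E. \& Tung, K. K. 2007\emph{b} A new proof on net upscale energy cascade in two-dimensional and quasi-geostrophic turbulence. \emph{J. Fluid Mech.} \textbf{576}, 173--189. arXiv:nlin/0512005.
\item Hairer, M. \& Mattingly, J. C. 2006 Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. Math.} \textbf{164}, 993--1032.
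\item Iwayama, T. \emph{et al.} 2019 Numerical investigation of the Danilov inequality for two-layer quasi-geostrophic systems. \emph{Fluid Dyn. Res.} \textbf{51}, 055507.
\item Jurdjevic, V. 1997 \emph{Geometric Control Theory}. Cambridge University Press.
\item Koike, K., Nersesyan, V., Rissel, M. \& Tucsnak, M. 2025 Relaxation enhancement by controlling incompressible fluid flows. arXiv:2506.22233.
\item Kraichnan, R. H. 1967 Inertial ranges in two-dimensional turbulence. \emph{Phys. Fluids} \textbf{10}, 1417--1423.
\item Merilees, P. E. \& Warn, H. 1975 On energy and enstrophy exchanges in two-dimensional non-divergent flow. \emph{J. Fluid Mech.} \textbf{69}, 625--630.
\item Nersesyan, V. 2015 Approximate controllability of Lagrangian trajectories of the 3D Navier--Stokes system by a finite-dimensional force. \emph{Nonlinearity} \textbf{28}, 825--848.
\item Rissel, M. \& Tucsnak, M. 2025 Approximate tracking controllability of systems with quadratic nonlinearities. arXiv:2511.12634.
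\item Temam, R. 1984 \emph{Navier--Stokes Equations: Theory and Numerical Analysis}. North-Holland.
\item Tran, C. V. \& Shepherd, T. G. 2002 Constraints on the spectral distribution of energy and enstrophy dissipation in forced two-dimensional turbulence. \emph{Physica D} \textbf{165}, 199--212.
\item Tung, K. K. \& Orlando, W. W. 2003 The $k^{-3}$ and $k^{-5/3}$ energy spectrum of atmospheric turbulence: quasigeostrophic two-level model simulation. \emph{J. Atmos. Sci.} \textbf{60}, 824--835.
\end{list}

\end{document}
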